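\documentclass[eqsecnum,nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Res}{\mathrm{Res}\,}
\newcommand{\FP}{\mathrm{FP}\,}

\begin{document}
\title{The Spectral Zeta Function on Warped Product Manifolds $I\times_f N$ from a Single Heat Trace Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we give a short proof of the formula of Fucci and Kirsten which continues the spectral zeta function of the scalar Laplacian on a warped product $I\times_f N$ in terms of the zeta function of $N$. The contour integrals of the original derivation are replaced by one estimate for the heat trace of the radial operator. The estimate holds for all times, for all eigenvalues of $N$ including zero, and for both Dirichlet and Neumann conditions. Its Mellin transform is the continuation formula, from which we read off the functional determinant. Its sum over the spectrum of $N$ gives all the heat kernel coefficients.
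\end{abstract}
\maketitle

\section{Introduction}

The spectral zeta function of the Laplacian on a compact manifold of dimension $D$ is the sum of the powers $\lambda^{-s}$ over the positive eigenvalues. The sum converges only for $\Re s>D/2$, and most of its uses concern its meromorphic continuation. The residues give heat kernel coefficients \cite{gilkey}, and the derivative at $s=0$ defines the functional determinant \cite{ray}. In quantum field theory the same continuation gives a meaning to the one-loop effective action and to the Casimir energy \cite{hawking,kirsten}.

When the Laplacian separates, one would like an explicit continuation in terms of lower dimensional data. Fucci and Kirsten \cite{FK} found one for the warped product $I\times_f N$ of an interval and a compact $d$-dimensional manifold, with an arbitrary positive warping function $f$. Their main result has the form
\begin{equation}\label{intro}
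\zeta(s)=Z(s)+\sum_{i=-1}^{L}A_i(s)\;,
\end{equation}
where $Z$ is holomorphic for $\Re s>(d-1-L)/2$ and each $A_i$ is an explicit expression in $f$ and in the zeta function of $N$. They write the contribution of each eigenvalue $\nu^2$ of $N$ as a contour integral, deform the contour, and subtract the WKB expansion of the radial solution for large $\nu$. Neumann conditions require further expansions, and $\nu=0$ requires a second WKB analysis. A complete proof along these lines needs, in addition, bounds on the WKB remainder and on its derivatives in the spectral parameter. The reason is that the deformed integrals converge for $1/2<\Re s<1$, while the sum over $\nu$ converges for $\Re s>D/2$, and these regions are disjoint.

The same method was applied to surfaces of revolution by Jeffres, Kirsten and Lu \cite{JKL}. Spreafico \cite{spreafico} developed a general theory of determinants of double sequences, in which a uniform expansion is a hypothesis. Lesch and Vertman \cite{LV} proved that the radial resolvent trace has an expansion jointly in $\nu$ and in the spectral parameter, by constructing interior and boundary parametrices. Gluing formulas on warped products are studied in \cite{KL}, and heat kernels on warped products over a circle or a line in \cite{avramidi}.

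In this paper we derive (\ref{intro}) from the single inequality (\ref{main}) for the radial heat trace. After the spectral parameter is shifted by a small multiple of $\nu^2$, it is the only large parameter in the problem, and $\nu$ enters through a bounded variable. Inversion of a Laplace transform turns this shift into a factor $e^{-ct\nu^2}$ in the error term. The sum over $\nu$ and the Mellin integral of the error then converge absolutely on the whole half-plane $\Re s>(d-1-L)/2$. No contour is deformed, no limit $\nu\to\infty$ is taken, and no parametrix is needed. Both boundary conditions and the zero modes are covered by the same computation, under the assumption $f\in C^{L+2}(I)$ made in \cite{FK}.

Several ingredients come from earlier work. We keep the Riccati recursion of \cite{FK}, since it defines the coefficients in the statement, but we use no result of that paper. The error is bounded by variation of constants, in the classical manner of \cite{levinson,olver}. The product formula for the characteristic function appears in this setting in \cite{JKL}, and the idea of treating the two parameters together is central to \cite{LV}. Radial heat kernel expansions that are uniform in the angular momentum were used by Dunne, Hur and Lee \cite{DHL} to renormalize effective actions.

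The paper is arranged in the following way. Section \ref{sec:zeta} reduces the problem to the radial heat trace. The estimate is proved in section \ref{sec:est}, and the continuation is deduced in section \ref{sec:cont}. Sections \ref{sec:zero}, \ref{sec:det} and \ref{sec:heat} treat the zero modes, the determinant and the heat kernel coefficients. The appendix identifies our coefficients with those of \cite{FK}.

\section{The Spectral Zeta Function}\label{sec:zeta}

Let $I=[a,b]$, and let $N$ be a smooth compact Riemannian manifold of dimension $d$. If $N$ has a boundary, we fix Dirichlet or Neumann conditions there. Denote the eigenvalues of $-\Delta_N$ by $\nu^2$, with $\nu\geq0$, their multiplicities by $d(\nu)$, and the least positive $\nu$ by $\nu_1$. All we need to know about $N$ is the standard expansion \cite{gilkey}
\begin{equation}\label{heatN}
\Theta_N(t)=\sum_{\nu\geq0}d(\nu)e^{-t\nu^2}\sim\sum_{n=0}^{\infty}\cA^N_{n/2}\,t^{(n-d)/2}\;,\qquad t\to0\;.
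\end{equation}
It implies that $\zeta_N(s)=\sum_{\nu>0}d(\nu)\nu^{-2s}$ converges for $\Re s>d/2$ and extends meromorphically to $\mathbb{C}$, with at most simple poles and with no pole at $s=0$.

Fix an integer $L\geq0$ and a positive function $f\in C^{L+2}(I)$, and put
\begin{equation}
h=\frac{f'}{f}\;,\qquad c=\frac{1}{2\max f^2}\;.
\end{equation}
The manifold $M=I\times_fN$ has dimension $D=d+1$ and metric $\diff r^2+f^2(r)\diff\Sigma^2$, where $\diff\Sigma^2$ is the metric of $N$. The operator $-\Delta_M$ is the direct sum, with multiplicities $d(\nu)$, of the radial operators
\begin{equation}
-f^{-d}\partial_r f^{d}\partial_r+\frac{\nu^2}{f^2}\qquad\text{on }L^2(I,f^d\diff r)\;.
\end{equation}
At $a$ and $b$ we impose Dirichlet conditions, labelled $\kappa=0$, or Neumann conditions, labelled $\kappa=1$. By the min-max principle the radial eigenvalues satisfy
\begin{equation}\label{minmax}
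\lambda_n(\nu)\geq\lambda_n(0)+2c\nu^2\geq2c\nu^2\;.
\end{equation}
With a mass $m\geq0$, the zeta function of $M$ is $\zeta=\zeta_++d(0)\zeta_0$, where
\begin{equation}
\zeta_+(s)=\sum_{\nu>0}d(\nu)\sum_n\big(\lambda_n(\nu)+m^2\big)^{-s}\;,\qquad
\zeta_0(s)=\sum_n\big(\lambda_n(0)+m^2\big)^{-s}\;.
\end{equation}
When $m=0$ and $\kappa=1$, the zero eigenvalue is omitted from $\zeta_0$. We study these sums through the radial heat trace
\begin{equation}
K_\nu(t)=\sum_ne^{-t\lambda_n(\nu)}\;.
\end{equation}

For $x\in\mathbb{C}$, let $u$ solve
\begin{equation}\label{ode}
u''+d\,h\,u'=\Big(x+\frac{\nu^2}{f^2}\Big)u\;,\qquad u(a)=\kappa\;,\quad u'(a)=1-\kappa\;.
\end{equation}
Define the characteristic function $\cF_\nu(x)$ to be $u(b)$ if $\kappa=0$ and $u'(b)$ if $\kappa=1$. It is entire and vanishes exactly at the points $-\lambda_n(\nu)$. Gronwall's inequality, applied to $(1+|x|)^{1/2}|u|+|u'|$, shows that its order is at most $1/2$. Its zeros are simple, because for real $x$ equation (\ref{ode}) and its $x$-derivative give
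\begin{equation}
\big[f^d(u\,\partial_xu'-u'\,\partial_xu)\big]_{r=b}=\int_a^bf^du^2\,\diff r>0\;,
\end{equation}
and the left side would vanish at a multiple zero. By Hadamard's theorem, an entire function of order less than one is a constant multiple of its canonical product of genus zero. Hence
\begin{equation}\label{laplace}
\partial_x\ln\cF_\nu(x)=\sum_n\frac{1}{x+\lambda_n(\nu)}=\int_0^\infty e^{-tx}K_\nu(t)\,\diff t\;,\qquad\Re x>-2c\nu^2\;,
\end{equation}
with absolute convergence.

\section{The Uniform Estimate for $K_\nu(t)$}\label{sec:est}

In this section $\nu\geq0$ is arbitrary. All constants, including those implied by $O$, depend only on $f$, $d$ and $L$.

\subsection{The Coefficients}

For $x\notin(-\infty,-2c\nu^2]$ we use the principal square root and set
\begin{equation}
k=\Big(x+\frac{\nu^2}{f^2}\Big)^{1/2}\;,\qquad\tau=\frac{\nu^2}{f^2k^2}\;.
\end{equation}
Then $k'=-h\tau k$ and $\tau'=-2h\tau(1-\tau)$. If $P$ is a polynomial in $\tau$ with coefficients depending on $r$, it follows that
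\begin{equation}
\Big(\frac{\diff}{\diff r}+d\,h\Big)\big(k^{-i}P\big)=k^{-i}\,\mathcal{D}_iP\;,\qquad
\mathcal{D}_i=\partial_r+(d+i\tau)h-2h\tau(1-\tau)\partial_\tau\;.
\end{equation}
Define
\begin{equation}\label{rec}
P_{-1}=1\;,\qquad P_{i+1}=-\frac12\Big(\mathcal{D}_iP_i+\sum_{l=0}^{i}P_lP_{i-l}\Big)\;.
\end{equation}
Thus $P_0=h(\tau-d)/2$. By induction $P_i=\sum_{j=0}^{i+1}P_{ij}\tau^j$, where the $P_{ij}$ are polynomials in $h,\dots,h^{(i)}$. The functions
\begin{equation}
\sigma_\pm=\sum_{i=-1}^{L}(\pm k)^{-i}P_i
\end{equation}
are therefore $C^1$ in $r$. The recursion (\ref{rec}) says precisely that the powers $k^{-i}$ with $i<L$ cancel in
\begin{equation}\label{E}
E_\pm=\sigma_\pm'+d\,h\,\sigma_\pm+\sigma_\pm^2-k^2\;.
\end{equation}
So $E_\pm$ is a finite sum of terms $k^{-i}\tau^j$ with $i\geq L$, whose coefficients are continuous functions of $r$ alone.

Write $\sigma_\pm=\pm k\,p(\pm1/k)$, where $p(\epsilon)=\sum_{i=0}^{L+1}\epsilon^iP_{i-1}$. The Taylor series
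\begin{equation}\label{logs}
\ln p(\epsilon)=\sum_{i\geq1}\epsilon^iQ_i\;,\qquad
\ln\frac{p(\epsilon)+p(-\epsilon)}{2}=\sum_{i\geq1}\epsilon^i\Omega_i
\end{equation}
define polynomials $Q_i=\sum_jQ_{ij}\tau^j$ and $\Omega_i=\sum_j\Omega_{ij}\tau^j$ of degree at most $i$. We collect the interior and boundary coefficients in the signed measures on $I$ given by $\mu_{-1,0}=\diff r$ and
\begin{equation}\label{mu}
\mu_{ij}=P_{ij}\,\diff r-\Omega_{ij}\,\delta_a+\kappa\big[(-1)^iQ_{ij}\,\delta_a+Q_{ij}\,\delta_b\big]\;,\qquad1\leq i\leq L\;,
\end{equation}
where $\delta_a$ and $\delta_b$ are unit point masses. Unless stated otherwise, sums over $i$ and $j$ run over $-1\leq i\leq L$ and $0\leq j\leq i+1$.

\subsection{The Characteristic Function}

Put $\xi=x+c\nu^2$, and let $\xi$ lie in the sector $|\arg\xi|\leq2\pi/3$. In this sector $|\xi+y|\geq(|\xi|+y)/2$ for every $y\geq0$. Since $k^2=\xi+\nu^2(f^{-2}-c)$ and $f^{-2}-c\geq f^{-2}/2$, we obtain
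\begin{equation}\label{bounds}
|k|^2\geq\frac{|\xi|}{2}\;,\qquad\Re k\geq\frac{|k|}{2}\;,\qquad|\tau|\leq4\;.
\end{equation}
These bounds are the source of all uniformity in $\nu$. Let $w=\sigma_+-\sigma_-$ and $\eta=|\xi|^{-(L+1)/2}$. For $|\xi|$ larger than a constant, (\ref{bounds}) gives
\begin{equation}\label{small}
\sigma_\pm=\pm k+O(1)\;,\qquad\Re w\geq\tfrac12|\xi|^{1/2}\;,\qquad E_\pm/w=O(\eta)\;.
\end{equation}

Define $y_\pm$ by $u=y_++y_-$ and $u'=\sigma_+y_++\sigma_-y_-$. The two quantities $y_\pm'-\sigma_\pm y_\pm$ then add up to zero, and (\ref{ode}) and (\ref{E}) give
\begin{equation}
y_\pm'=\sigma_\pm y_\pm\mp\frac{E_+y_++E_-y_-}{w}\;.
\end{equation}
The initial values are $y_+(a)=[-\sigma_-(a)]^\kappa/w(a)$ and $y_-(a)=-[-\sigma_+(a)]^\kappa/w(a)$. Set
\[
z_\pm(r)=\frac{y_\pm(r)}{y_+(a)}\exp\Big(-\int_a^r\sigma_+\Big)\;.
\]
Then $z_+'=g$ and $z_-'=-wz_--g$, where $|g|\leq C\eta(|z_+|+|z_-|)$ by (\ref{small}). Thus
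\begin{equation}
z_+(r)=1+\int_a^rg\;,\qquad
z_-(r)=z_-(a)\,e^{-\int_a^rw}-\int_a^re^{-\int_v^rw}g(v)\,\diff v\;.
\end{equation}
Since $\Re w>0$ and $z_-(a)=O(1)$, Gronwall's inequality shows that $z_\pm=O(1)$, and so $g=O(\eta)$. Also $|e^{-\int_a^bw}|\leq e^{-(b-a)|\xi|^{1/2}/2}=O(\eta)$. Hence $z_+(b)=1+O(\eta)$ and $z_-(b)=O(\eta)$. As $\cF_\nu=\sigma_+^\kappa y_++\sigma_-^\kappa y_-$ at $r=b$, we conclude that
\begin{equation}\label{Fasym}
\cF_\nu(x)=\frac{[-\sigma_-(a)\,\sigma_+(b)]^\kappa}{\sigma_+(a)-\sigma_-(a)}\,
\exp\Big(\int_a^b\sigma_+\Big)\big(1+O(\eta)\big)\;.
\end{equation}

Now expand the prefactor by (\ref{logs}) with $\epsilon=1/k$, and note that $P_0=-\frac12(\ln k+d\ln f)'$. This turns (\ref{Fasym}) into $\cF_\nu e^{-G_\nu}=1+O(\eta)$, where
\begin{equation}\label{G}
G_\nu(x)=\frac d2\ln\frac{f(a)}{f(b)}-\ln2+\Big(\kappa-\frac12\Big)\big[\ln k(a)+\ln k(b)\big]
+\sum_{i\neq0}\sum_j\int_Ik^{-i}\tau^j\,\diff\mu_{ij}\;.
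\end{equation}
The function $\cF_\nu e^{-G_\nu}$ is holomorphic and nonzero off $(-\infty,-2c\nu^2]$. Let $R_\nu=\ln\cF_\nu-G_\nu$ be the logarithm of it that tends to zero as $x\to+\infty$. If $\Re\xi>0$, the disc of radius $|\xi|/2$ about $\xi$ lies in our sector. Cauchy's inequality for $\cF_\nu e^{-G_\nu}-1$ on this disc yields a constant $\xi_0>0$ such that
\begin{equation}\label{dR}
|\partial_xR_\nu(x)|\leq C|\xi|^{-(L+3)/2}\;,\qquad\Re\xi\geq\xi_0\;.
\end{equation}

\subsection{The Heat Trace}

Introduce the measures
\begin{equation}\label{beta}
\beta_{ij}=-\frac{\mu_{ij}}{\Gamma(j+i/2)}\quad(i\neq0)\;,\qquad
\beta_{00}=\frac{2\kappa-1}{4}(\delta_a+\delta_b)\;,\qquad\beta_{01}=0\;.
\end{equation}
Differentiating (\ref{G}) gives $\partial_xG_\nu=\sum_{i,j}\Gamma(j+i/2+1)\int_Ik^{-i-2}\tau^j\,\diff\beta_{ij}$. By Euler's integral, this is the Laplace transform of $\sum_iK_{i,\nu}(t)$, where
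\begin{equation}\label{Ki}
K_{i,\nu}(t)=t^{i/2}\sum_j\int_I\Big(\frac{t\nu^2}{f^2}\Big)^je^{-t\nu^2/f^2}\,\diff\beta_{ij}\;.
\end{equation}
Put $\rho_\nu=K_\nu-\sum_iK_{i,\nu}$. Subtracting from (\ref{laplace}), we find
\begin{equation}\label{Rlap}
\partial_xR_\nu(x)=\int_0^\infty e^{-tx}\rho_\nu(t)\,\diff t\;,\qquad\Re x>-2c\nu^2\;.
\end{equation}

Let $t\leq1/\xi_0$. By (\ref{dR}), the left side of (\ref{Rlap}) is integrable on the line $\xi=1/t+\mathrm{i}y$, $y\in\mathbb{R}$. On this line $|e^{tx}|=e^{1-ct\nu^2}$. Since $\rho_\nu$ is continuous for $t>0$, Fourier inversion gives
\[
|\rho_\nu(t)|\leq Ce^{-ct\nu^2}\int_{-\infty}^{\infty}\frac{\diff y}{|1/t+\mathrm{i}y|^{(L+3)/2}}
=C'\,t^{(L+1)/2}e^{-ct\nu^2}\;.
\]
For $t\geq1/\xi_0$ the same bound holds for each term of $\rho_\nu$ separately. Indeed, $K_\nu(t)\leq K_0(1/\xi_0)e^{-2ct\nu^2}$ by (\ref{minmax}), and $y^je^{-y}\leq Ce^{-y/2}$ for $y\geq0$ gives
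\begin{equation}\label{Kibound}
|K_{i,\nu}(t)|\leq Ct^{i/2}e^{-ct\nu^2}\;,\qquad t>0\;.
\end{equation}
We have proved the estimate on which the rest of the paper depends:
\begin{equation}\label{main}
\boxed{\;\Big|K_\nu(t)-\sum_{i=-1}^{L}K_{i,\nu}(t)\Big|\leq C\,t^{(L+1)/2}e^{-ct\nu^2}
\qquad\text{for all }t>0,\ \nu\geq0\;.\;}
\end{equation}

\section{Analytic Continuation}\label{sec:cont}

Multiply the identity $K_\nu=\rho_\nu+\sum_iK_{i,\nu}$ by $d(\nu)\,t^{s-1}e^{-tm^2}/\Gamma(s)$, integrate over $t>0$, and sum over $\nu>0$. For real $\alpha>d/2$ we have
\begin{equation}
\sum_{\nu>0}d(\nu)\int_0^\infty t^{\alpha-1}e^{-ct\nu^2}\,\diff t=\Gamma(\alpha)\,c^{-\alpha}\zeta_N(\alpha)<\infty\;.
\end{equation}
By (\ref{Kibound}) and (\ref{main}), everything therefore converges absolutely for $\Re s>D/2$, where we get $\zeta_+=Z+\sum_iA_i$. Here $A_i$ is the contribution of $K_{i,\nu}$, and
\begin{equation}\label{Z}
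Z(s)=\frac{1}{\Gamma(s)}\sum_{\nu>0}d(\nu)\int_0^\infty t^{s-1}e^{-tm^2}\rho_\nu(t)\,\diff t\;.
\end{equation}
By (\ref{main}), this last expression converges absolutely and locally uniformly for $\Re s+(L+1)/2>d/2$, so $Z$ is holomorphic there. If also $\Re s<1$, we may insert
\[
\frac{t^{s-1}e^{-tm^2}}{\Gamma(s)}=\frac{\sin\pi s}{\pi}\int_{m^2}^\infty(x-m^2)^{-s}e^{-tx}\,\diff x\;.
\]
Fubini's theorem and (\ref{Rlap}) then give
\begin{equation}\label{Zint}
Z(s)=\frac{\sin\pi s}{\pi}\sum_{\nu>0}d(\nu)\int_{m^2}^\infty(x-m^2)^{-s}\,
\partial_x\big[\ln\cF_\nu(x)-G_\nu(x)\big]\,\diff x\;.
\end{equation}

To compute $A_i$, suppose that $q=m^2\max f^2/\nu_1^2<1$. Then $e^{tm^2}e^{-t\nu^2/f^2}\leq e^{-(1-q)t\nu^2/f^2}$, so we may expand $e^{-tm^2}$ in its power series and integrate (\ref{Ki}) term by term. The result is
\begin{equation}\label{A}
A_i(s)=\frac{1}{\Gamma(s)}\sum_{l=0}^{\infty}\frac{(-m^2)^l}{l!}\,\zeta_N\Big(s+l+\frac i2\Big)
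\sum_{j=0}^{i+1}\Gamma\Big(s+l+j+\frac i2\Big)\int_If^{2s+2l+i}\,\diff\beta_{ij}\;.
\end{equation}
On a compact set of values of $s$, the $l$-th term is holomorphic and $O(l^Cq^l)$ for large $l$. Hence $A_i$ is meromorphic in $\mathbb{C}$. This completes the proof of the following statement.

\begin{theorem}[Fucci and Kirsten]
Let $L\geq0$, let $f\in C^{L+2}(I)$ be positive, and let $0\leq m<\nu_1/\max f$. For Dirichlet and for Neumann conditions, $\zeta_+$ continues meromorphically to the half-plane $\Re s>(d-1-L)/2$, where
\[
\zeta_+(s)=Z(s)+\sum_{i=-1}^{L}A_i(s)\;.
\]
The function $Z$ is holomorphic in this half-plane. It is given there by (\ref{Z}), and also by (\ref{Zint}) if $\Re s<1$. The $A_i$ are the meromorphic functions (\ref{A}), with coefficients determined by (\ref{rec}), (\ref{logs}), (\ref{mu}) and (\ref{beta}).
\end{theorem}

For smooth $f$ the integer $L$ is arbitrary, and the continuation reaches the whole plane. With the notation matched as in the appendix, (\ref{Zint}) is formula (4.2) or (4.13) of \cite{FK}, and (\ref{A}) comprises formulas (4.8)--(4.11), (4.14) and (4.15).

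\section{Zero Modes on the Base}\label{sec:zero}

If $d(0)=0$, then $\zeta=\zeta_+$. Otherwise we must add $d(0)\zeta_0$. No new expansion is required, since section \ref{sec:est} includes $\nu=0$. For $m>0$, the Mellin transform of (\ref{main}) gives
\begin{equation}
\Gamma(s)\zeta_0(s)=\sum_i\beta_{i0}(I)\,\Gamma\Big(s+\frac i2\Big)m^{-2s-i}
+\int_0^\infty t^{s-1}e^{-tm^2}\rho_0(t)\,\diff t\;,
\end{equation}
and the integral is holomorphic for $\Re s>-(L+1)/2$.

Let $m=0$. Since $K_0(t)=O(t^{-1/2})$ as $t\to0$, the series for $\zeta_0$ converges for $\Re s>1/2$. The identity $\lambda^{-s}=\frac{\sin\pi s}{\pi}\int_0^\infty x^{-s}(x+\lambda)^{-1}\diff x$ and (\ref{laplace}) give
\[
\zeta_0(s)=\frac{\sin\pi s}{\pi}\int_0^\infty x^{-s}\,\partial_x\ln\big[x^{-\kappa}\cF_0(x)\big]\,\diff x\;,
\qquad\frac12<\Re s<1\;.
\]
The factor $x^{-\kappa}$ removes the zero eigenvalue of the Neumann problem. For $x\geq1$ we write $\ln\cF_0=G_0+R_0$ and integrate $G_0$ explicitly, using $k=x^{1/2}$ and $\tau=0$. This yields
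\begin{equation}\label{zeta0}
\zeta_0(s)=\frac{\sin\pi s}{\pi}\bigg\{\int_0^1x^{-s}\partial_x\ln\big[x^{-\kappa}\cF_0\big]\diff x
+\int_1^\infty x^{-s}\partial_xR_0\,\diff x-\frac{1}{2s}-\sum_{i\neq0}\frac{i\,\mu_{i0}(I)}{2s+i}\bigg\}\;.
\end{equation}
By (\ref{dR}), both integrals are holomorphic for $-(L+1)/2<\Re s<1$, so (\ref{zeta0}) continues $\zeta_0$ to this strip.

\section{The Functional Determinant}\label{sec:det}

Take $m=0$ and $L=d$, so that the theorem applies near $s=0$. From (\ref{Zint}) we see that $Z(0)=0$ and $Z'(0)=-\sum_{\nu>0}d(\nu)R_\nu(0)$. Only the term $l=0$ remains in (\ref{A}), which becomes
\begin{align}
A_0(s)&=\frac{2\kappa-1}{4}\,\zeta_N(s)\big[f^{2s}(a)+f^{2s}(b)\big]\;,\\
A_i(s)&=-\frac{\zeta_N(s+i/2)}{\Gamma(s)}\sum_j\frac{\Gamma(s+j+i/2)}{\Gamma(j+i/2)}\int_If^{2s+i}\,\diff\mu_{ij}\;,\qquad i\neq0\;.
\end{align}
For the zero modes, (\ref{zeta0}) and (\ref{G}) give $\zeta_0(0)=-1/2$ and
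\[
\zeta_0'(0)=\frac d2\ln\frac{f(a)}{f(b)}-\ln2-\lim_{x\to0}\ln\big[x^{-\kappa}\cF_0(x)\big]\;.
\]
The limit is found from $(f^du')'=xf^du$. At $x=0$ the function $x^{-\kappa}\cF_0$ equals $f^d(a)\int_If^{-d}\diff r$ for $\kappa=0$ and $f^{-d}(b)\int_If^d\diff r$ for $\kappa=1$. With $d_\kappa=(1-2\kappa)d$, both cases read
\begin{equation}
\zeta_0'(0)=-\ln\Big(2\,[f(a)f(b)]^{d_\kappa/2}\int_If^{-d_\kappa}\,\diff r\Big)\;.
\end{equation}

Let $\Res$ and $\FP$ denote residue and finite part, let $\psi=\Gamma'/\Gamma$, and recall that $1/\Gamma(s)=s+\gamma s^2+O(s^3)$. Expanding at $s=0$, we obtain
\begin{equation}
\zeta(0)=\Big(\kappa-\frac12\Big)\zeta_N(0)-\frac{d(0)}{2}
-\sum_{i\neq0}\Res\zeta_N\Big(\frac i2\Big)\sum_j\int_If^i\,\diff\mu_{ij}\;,
\end{equation}
and $\det(-\Delta_M)=e^{-\zeta'(0)}$ with
\begin{align}\label{det}
\zeta'(0)={}&-\sum_{\nu>0}d(\nu)\big[\ln\cF_\nu(0)-G_\nu(0)\big]+d(0)\,\zeta_0'(0)\nonumber\\
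&+\Big(\kappa-\frac12\Big)\Big[\zeta_N'(0)+\zeta_N(0)\ln\big(f(a)f(b)\big)\Big]\nonumber\\
&-\sum_{i\neq0}\sum_j\int_If^i\Big\{\FP\zeta_N\Big(\frac i2\Big)
+\Res\zeta_N\Big(\frac i2\Big)\Big[\gamma+\psi\Big(j+\frac i2\Big)+2\ln f\Big]\Big\}\diff\mu_{ij}\;.
\end{align}
The corresponding formulas in the arXiv version of \cite{FK} contain a few misprints. For example, the factor $4(\ln2-1)$ in (6.6) there should be $-\gamma-\psi(-1/2)=2(\ln2-1)$, and the sum of $1/(2k-1)$ in (6.8) should start at $k=1$.

As a check, let $N$ be the unit circle, let $\kappa=0$, and put $\ell=\int_If^{-1}\diff r$. Then $\cF_\nu(0)=f(a)\sinh(\nu\ell)/\nu$, and (\ref{det}), with $P_1$ from the appendix, reduces to
\[
\zeta'(0)=-2\sum_{n=1}^\infty\ln\big(1-e^{-2n\ell}\big)+\frac{\ell}{6}+\ln\frac{\pi}{\ell}
+\frac16\int_I\frac{f'^2}{f}\,\diff r+\frac{f'(b)-f'(a)}{2}\;.
\]
This agrees with the determinant of a surface of revolution found in \cite{JKL}.

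\section{The Heat Kernel Coefficients}\label{sec:heat}

Sum (\ref{main}) over all $\nu\geq0$ with multiplicities. Writing $\Theta_j(t)=(-t)^j\partial_t^j\Theta_N(t)$, we get, as $t\to0$,
\begin{equation}\label{heatM}
\mathrm{Tr}\,e^{t\Delta_M}=\sum_{i,j}t^{i/2}\int_I\Theta_j\big(t/f^2\big)\,\diff\beta_{ij}+O\big(t^{(L+1-d)/2}\big)\;.
\end{equation}
The expansion (\ref{heatN}) may be differentiated term by term. To see this, suppose that $\phi$ has an expansion to all orders and that $\phi''=O(t^{-B})$ for some $B>0$. Then $\phi'(t)=t^{-\alpha}[\phi(t+t^\alpha)-\phi(t)]+O(t^{\alpha-B})$ for every $\alpha>1$, so $\phi'$ has the differentiated expansion. This applies in turn to each derivative of $\Theta_N$, because $\partial_t^j\Theta_N(t)=O\big(t^{-j}\Theta_N(t/2)\big)$.

Now $(-t)^j\partial_t^jt^{-\alpha}=(\alpha)_j\,t^{-\alpha}$, where $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$. For smooth $f$, inserting (\ref{heatN}) in (\ref{heatM}) thus proves that $\mathrm{Tr}\,e^{t\Delta_M}\sim\sum_n\cA_{n/2}\,t^{(n-D)/2}$, with
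\begin{equation}\label{coef}
\cA_{n/2}=\sum_{i=-1}^{n-1}\cA^N_{(n-1-i)/2}\sum_{j=0}^{i+1}\Big(\frac{D-n+i}{2}\Big)_j\int_If^{D-n+i}\,\diff\beta_{ij}\;.
\end{equation}
For a given $n$ it is enough to take $L=\max(n-1,0)$. Formula (\ref{coef}) contains the Dirichlet and Neumann formulas of section VII of \cite{FK}. The derivation does not need $n<D$, and it does not presuppose a heat expansion on $M$, which has corners when $N$ has a boundary. For example,
\begin{equation}
\cA_1=\frac{\cA^N_1}{2\sqrt\pi}\int_If^{d-2}\diff r
+\frac{2\kappa-1}{4}\cA^N_{1/2}\big[f^{d-1}(a)+f^{d-1}(b)\big]
+\frac{d(d-1)}{12\sqrt\pi}\cA^N_0\int_If'^2f^{d-2}\diff r\;.
\end{equation}

\section{Concluding Remarks}

We have obtained the continuation of the zeta function on $I\times_fN$, the determinant and the heat kernel coefficients from the one estimate (\ref{main}). The estimate concerns only an ordinary differential operator, and $N$ enters afterwards through (\ref{heatN}). The results therefore remain true when $-\Delta_N$ is replaced by any nonnegative operator with discrete spectrum whose heat trace has an expansion of that form.

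The positivity of $f$ on the closed interval is used to bound the coefficients $P_{ij}$. The argument does not cover a warping function that vanishes at an endpoint. It would be interesting to find a substitute for (\ref{main}) in that case.

\appendix
\section{The Polynomials $P_i$, $Q_i$ and $\Omega_i$}

The first cases of (\ref{rec}) and (\ref{logs}) are
\begin{gather}
P_0=\frac h2(\tau-d)\;,\qquad
P_1=\frac d4h'+\frac{d^2}{8}h^2+\Big(\frac{h^2}{2}-\frac{h'}{4}\Big)\tau-\frac58h^2\tau^2\;,\\
Q_1=P_0\;,\qquad Q_2=P_1-\frac12P_0^2\;,\qquad\Omega_2=P_1\;,\qquad\Omega_4=P_3-\frac12P_1^2\;,
\end{gather}
and $\Omega_i=0$ for odd $i$.

To compare with \cite{FK}, put $x=\nu^2z^2$. The substitution $\mathcal{S}=\sigma+d\,h/2$ turns the equation $\sigma'+d\,h\,\sigma+\sigma^2=k^2$ into the Riccati equation used there. Its formal solution with a given leading term is unique, so the terms $S_i^+$ of \cite{FK} satisfy $\nu^{-i}S_i^+=k^{-i}P_i$ for $i\geq1$. The logarithms expanded there are those in (\ref{logs}). Since $\nu^{-i}(z^2+f^{-2})^{-j-i/2}=f^{2j}k^{-i}\tau^j$, the coefficients correspond as follows, with those of \cite{FK} on the right:
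\begin{gather}
P_{ij}=f^{2j}F_{j,\,i}\;,\qquad\Omega_{2n,j}=f^{2j}\,\Omega^{\mathrm{FK}}_{j,\,n}\;,\\
Q_{ij}(b)=f^{2j}(b)\,\mathcal{Q}^+_{j,\,i}(b)\;,\qquad(-1)^iQ_{ij}(a)=f^{2j}(a)\,\mathcal{Q}^-_{j,\,i}(a)\;.
\end{gather}
In particular, $G_\nu(\nu^2z^2)$ is exactly the truncated expansion subtracted in \cite{FK}.

\end{document}
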